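\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{exe}{Example}

\newcommand{\fq}{\mathbb F_q}
\newcommand{\lb}{\overline L}
\newcommand{\os}{\mathcal O_S}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\lie}{Lie}

\title{A gcd bound for orbits of Anderson modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that two coprime polynomials, evaluated along a Zariski dense orbit of an abelian Anderson module over a global function field, have a small greatest common divisor.
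This settles for these modules the dynamical gcd problem, in the form given by the theorem of Bugeaud, Corvaja and Zannier for the multiplicative group.
\end{abstract}

\section{Introduction} \label{sec-intro}

Throughout, $q$ is a power of a prime $p$, $A := \fq[t]$ and $K := \fq(\theta)$.
An \emph{Anderson module} is an action $a \mapsto \phi_a$ of $A$ on an affine space by $\fq$-linear polynomial maps, in which $t$ has the single eigenvalue $\theta$ on the tangent space.
The simplest one is the Carlitz module, given by $\phi_t(x) = \theta x + x^q$.
Its values $\phi_a(x)$ play the part of the integers $x^n - 1$.

For multiplicatively independent integers $x, y \geq 2$, Bugeaud, Corvaja and Zannier \cite{BCZ03} deduced from the subspace theorem that
\begin{equation} \label{eqn-bcz}
 \log \gcd(x^n - 1, y^n - 1) = o(n).
\end{equation}
Corvaja and Zannier \cite{CZ05} and Levin \cite{Lev19} extended this to the values of two coprime polynomials at $S$-units.
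Silverman \cite{Sil05} recognized such estimates as cases of Vojta's conjecture for blow-ups, which predicts them for other algebraic groups too.

The \emph{dynamical gcd problem} asks for the same estimate along a Zariski dense orbit of a self-map.
Over number fields, Huang \cite{Hua20} and Matsuzawa \cite{Mat20} obtained answers under Vojta's conjecture.
Matsuzawa \cite{Mat25} also proved an unconditional result.
It needs a gap between dynamical degrees, and so it leaves out polarized maps.

In characteristic $p$, the direct analogue of \eqref{eqn-bcz} is false \cite{Sil04}; see \cite{CZ13} for what remains true.
Denis \cite{Den11} took up the study of common factors for Drinfeld modules.
We know of no published bound like \eqref{eqn-bcz} for Anderson modules.

In this paper, we prove such a bound for every abelian Anderson module over a finite extension of $K$ (see theorem \ref{thm-main}).
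If $b \in A$, if the orbit of a point $P$ under $\phi_b$ is Zariski dense, and if $F_1, F_2$ are coprime polynomials, then
\[ \deg \gcd \bigl( F_1(\phi_b^n(P)), F_2(\phi_b^n(P)) \bigr) = o(\deg \phi_b^n). \]
The dimension is arbitrary, and the module need be neither pure nor uniformizable.
The powers of $b$ may be replaced by any finitely generated multiplicative monoid of $A$.
We do not obtain the estimate for $\phi_a(P)$ with $a$ running through the whole of $A$.

As in \cite{Hua20}, we write a point of the orbit as the image of a point of much smaller height.
We then construct auxiliary functions on a space of jets.
The use of jets against subvarieties of codimension two is due to Yamanoi \cite{Yam04} in Nevanlinna theory; see also \cite{Gao26} for abelian varieties over complex function fields.
In characteristic $p$, jet spaces were used by Buium and Voloch \cite{BV96}.
We gain multiplicity by making the auxiliary function an $N$-th power, as in Stepanov's method \cite{Bom74}.
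It does not vanish because of the $v$-adic argument of Ghioca and Tucker \cite{GT08}, which we apply to jets.
The main difficulty in higher dimension is that a dense orbit may satisfy differential equations.
Its jets then fill only a subgroup of the jet space, and we have to show that this subgroup is large enough (see section \ref{sec-closure}).

Finally, we make the density hypothesis explicit for tensor powers of the Carlitz module and for pairs of Drinfeld modules (see section \ref{sec-appli}).

\section{Anderson modules and the gcd bound} \label{sec-setup}

\subsection{Degrees and heights} \label{sec-degrees}

Fix a finite extension $L$ of $K$, separable or not, and an algebraic closure $\lb$.
We identify a place $v$ of $L$ with its normalized valuation, and write $\deg v$ for the degree of its residue field over $\fq$.
We put $r^+ := \max(r, 0)$.
For $x \in L^g$, we set
\[ v(x) := \min_i v(x_i) \quad \text{and} \quad h(x) := \sum_v (-v(x))^+ \deg v. \]
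The $q$-power map is denoted by $\tau$.

\begin{defi}
 An \emph{Anderson module} $E$ of dimension $g \geq 1$ over $L$ is the group $\mathbb G_a^g$ with a morphism of $\fq$-algebras $\phi \colon A \rightarrow M_g(L)\{\tau\}$ such that $\phi_t = A_0 + A_1\tau + \cdots$ with $A_0 - \theta I$ nilpotent.
 Its \emph{motive} $M$ is the left $\lb\{\tau\}$-module of $\fq$-linear polynomial functions on $E$ over $\lb$, on which $t$ acts by $tm := m \circ \phi_t$.
 We call $E$ \emph{abelian} if $M$ is finitely generated over $\lb[t]$.
\end{defi}

From now on $E$ is abelian, so that $M$ is free over $\lb[t]$ (see \cite{And86}).
We often write $ax$ for $\phi_a(x)$.
For $a \neq 0$, the linear part of $\phi_a$ is invertible, hence $\phi_a$ is finite, \'etale and surjective.
By \cite{And86}, there is a unique series $\exp_E = \sum_{i \geq 0} e_i \tau^i$ with $e_i \in M_g(L)$, $e_0 = I$ and $\exp_E A_0 = \phi_t \exp_E$.

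We say that a power $N \geq 1$ of $q$ is \emph{admissible} if $A_0^N = \theta^N I$.
This holds as soon as $N \geq g$.

\begin{lem} \label{lem-torsion}
 An element of $M$ which vanishes on the torsion submodule $E_\tors$ of $E(\lb)$ is zero.
\end{lem}
\begin{proof}
 Such an element factors through the \'etale isogeny $\phi_{t^k}$ for every $k$.
 So it lies in $\bigcap_k t^k M = 0$.
\end{proof}

Let $\lambda_k$ be the degree of the polynomial map $\phi_{t^k}$, that is, the largest degree of its components.

\begin{lem} \label{lem-growth}
 There is a real number $\lambda > 1$ such that $\lambda_k / \lambda^k$ stays between two positive constants.
 For $P \in E(L)$ and $a \in A \setminus \{0\}$, we have $h(aP) = O(\lambda^{\deg a})$, with a constant depending only on $E$ and $P$.
\end{lem}
\begin{proof}
 Let $\mathbb D$ be the skew field of fractions of $\lb\{\tau\}$, with its degree function $\deg_\tau$.
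 Then $t$ is an injective linear map of the $g$-dimensional space $\mathbb D \otimes M$.
 Let $e \in M$ be a coordinate function, and take the shortest relation
 \[ t^m e = \sum_{i < m} c_i t^i e, \qquad c_i \in \mathbb D. \]
 Put $\rho := \max_i \deg_\tau(c_i)/(m - i)$ and $\| \sum_{i<m} x_i t^i e \| := \max_i (\deg_\tau x_i + i\rho)$.
 On the span of the $t^i e$, this differs by a bounded amount from the largest $\tau$-degree of the coordinates in the standard basis.

 We have $\|ty\| \leq \|y\| + \rho$, so $\|t^k e\| \leq k\rho$, with equality for $k \leq m$.
 If equality fails once, it fails from then on.
 Suppose that it holds for the last time at $k$, and let $i_0$ be the least index at which the maximum defining $\rho$ is reached.
 Apply $t^{k - i_0}$ to the relation.
 On the right, the term of index $i_0$ has norm $(k + m - i_0)\rho$ and all the others have smaller norm.
 So equality holds at $k + m - i_0 > k$, a contradiction.
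 Thus $\|t^k e\| = k\rho$ for all $k$, and we take for $\lambda$ the largest of the $g$ numbers $q^\rho$.
 If $\lambda \leq 1$, the $\lambda_k$ are bounded and $M$ cannot be finitely generated over $\lb[t]$.

 Next, let $\beta_v(k)$ be the maximum of $(-v(c))^+$ over the coefficients $c$ of $\phi_{t^k}$.
 From $\phi_{t^{k+1}} = \phi_{t^k} \phi_t$ we get $\beta_v(k+1) \leq \beta_v(k) + \lambda_k \beta_v(1)$.
 Hence there is a constant $C$ such that
 \[ -v(t^k P) \leq C \lambda^k \bigl( \beta_v(1) + (-v(P))^+ \bigr) \]
 for all $v$ and $k$.
 By the ultrametric inequality, the same bound holds for $aP$ if $\deg a \leq k$.
 We sum over $v$.
\end{proof}

\subsection{Jets} \label{sec-jets}

Choose $z \in L$ such that $L/\fq(z)$ is finite and separable.
There is a unique morphism of $\fq$-algebras
\[ L \longrightarrow L[[X]], \qquad x \longmapsto \tilde x = \sum_{l \geq 0} x^{[l]} X^l, \]
with $x^{[0]} = x$ and $\tilde z = z + X$.
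We apply it coefficientwise to matrices and polynomials.

Let $N$ be admissible and $L_N := \{ x^N \mid x \in L \}$.
For $l < N$, the map $x \mapsto x^{[l]}$ is $L_N$-linear.
The elements $1, z, \dots, z^{N-1}$ form a basis of $L$ over $L_N$, and for $x = \sum_{i<N} z^i U_i$ with $U_i \in L_N$ we have
\begin{equation} \label{eqn-triangular}
 x^{[l]} = \sum_{l \leq i < N} \binom{i}{l} z^{i - l} U_i \qquad (l < N).
\end{equation}
This system is unitriangular.
Since $\theta$ does not lie in every $L_N$, we see that $\tilde\theta \neq \theta$.

\begin{defi}
 The \emph{jet module} $J$ of order $N$ is the Anderson module of dimension $gN$ whose points over an $L$-algebra $R$ are $(R[X]/X^N)^g$, with $a \in A$ acting through the polynomial map $\tilde\phi_a$.
\end{defi}

We write a point of $J$ as $\sum_{l<N} x_l X^l$, and the entries of the $x_l$ are our coordinates on $J$.
There are $A$-linear maps
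\[ j \colon E(L) \rightarrow J(L), \ x \mapsto \tilde x \bmod X^N \qquad \text{and} \qquad \pi \colon J \rightarrow E, \ x \mapsto x_0. \]
We put $V := \ker \pi$.
On $\lie J = (\lb[X]/X^N)^g$, the element $t$ acts by $\tilde A_0$, so $t^N$ acts by the scalar $\theta^N$.
The exponential of $J$ is $\exp_J(w) = \sum_i \tilde e_i \tau^i(w)$, where the powers are taken in $\lb[X]/X^N$.
This sum is finite when $X$ divides $w$.

Let $S$ be a non-empty finite set of places of $L$, and $\os$ the ring of $S$-integers.

\begin{lem} \label{lem-liouville} \
 \begin{enumerate}
  \item There are integers $c_v \geq 0$, almost all zero, such that $v(x^{[l]}) \geq N \lfloor v(x)/N \rfloor - c_v$ for all $x \in L^\times$ and $l < N$.
  \item Let $\Psi$ be a polynomial on $J$ over $L$, of degree at most $D$.
  There are integers $c_v(\Psi) \geq 0$, almost all zero, such that for all $u \in \os^g$ and all $v$,
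  \[ v(\Psi(ju)) \geq -D(-v(u))^+ - c_v(\Psi). \]
  If $\Psi(ju) \neq 0$, then $\sum_v v(\Psi(ju))^+ \deg v \leq D h(u) + O(1)$, with a constant independent of $u$.
 \end{enumerate}
\end{lem}
\begin{proof}
 By $L_N$-linearity, for the first point we only have to bound $v(x^{[l]})$ from below on the local ring $\mathcal O_v$.
 A bound exists because $\mathcal O_v$ is a finitely generated module over $\mathcal O_v \cap L_N$.
 For almost all $v$, the ring $\mathcal O_v$ is unramified over $\fq[z]$.
 It is then mapped into $\mathcal O_v[[X]]$, and we can take $c_v = 0$.

 So the coordinates of $ju$ have valuation at least $-c_v$ for $v \notin S$, and at least $v(u) - N - c_v$ for $v \in S$.
 This gives the inequality in the second point.
 The last assertion follows from the product formula.
\end{proof}

\subsection{The gcd bound} \label{sec-statement}

For $x, y \in \os$, we define
\[ \deg \gcd(x, y) := \sum_{v \notin S} \min(v(x), v(y)) \deg v. \]
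When $\os = \fq[\theta]$, this is the degree of the usual greatest common divisor.
Our main result is the following.

\begin{thm} \label{thm-main}
 Let $E$ be an abelian Anderson module of dimension $g$ over $L$, with coefficients in $\os$.
 Let $P \in \os^g$, and let $\Sigma$ be a finitely generated multiplicative submonoid of $A \setminus \{0\}$ such that $\{ \phi_a(P) \mid a \in \Sigma \}$ is Zariski dense in $E$.
 Let $F_1, F_2$ be polynomials in $g$ variables over $\os$ which are coprime over $L$.
 Then, for every $\varepsilon > 0$, we have
 \[ \deg \gcd \bigl( F_1(\phi_a(P)), F_2(\phi_a(P)) \bigr) \leq \varepsilon \lambda^{\deg a} \]
 for all but finitely many $a \in \Sigma$.
\end{thm}

The integrality conditions can always be met by enlarging $S$.
By lemma \ref{lem-growth}, the trivial bound is $O(\lambda^{\deg a})$.
Suppose that some $\phi_{t^k}$ with $k \geq 1$ has an invertible leading coefficient.
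Then it extends to an endomorphism of $\mathbb P^g$, and the canonical height \cite{CS93} shows that $h(t^n P)$ has exact order $\lambda^n$.
In this polarized case, the theorem says that the gcd along the orbit of $\phi_t$ is $o(h(t^nP))$.

\section{Proof of the gcd bound} \label{sec-proof}

We treat separately the zeros of high multiplicity, and the common zeros counted without multiplicity.
The theorem is clear if $F_1$ or $F_2$ is constant.
So we assume that neither is, which forces $g \geq 2$, and we let $\delta$ be the larger of their degrees.

\subsection{The closure of the jets} \label{sec-closure}

In this section, $N$ is admissible, $B := \fq[t^N]$, and $Q \in E(L)$ is a point such that $BQ$ is Zariski dense in $E$.
Let $H$ be the Zariski closure of $j(BQ)$ in $J$.
It is a smooth algebraic subgroup, defined over $L$ and stable under $B$, and $\pi(H) = E$.
We write $L[H]$ for its coordinate ring.

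\begin{prop} \label{prop-closure}
 The group $H$ is connected and contains $J_\tors$.
 Every infinite subset of $j(BQ)$ is Zariski dense in $H$.
\end{prop}
\begin{proof}
 Let $a \in A \setminus \{0\}$.
 If $w \in V(\lb)$ has lowest term $w_l X^l$, then $l \geq 1$ and $aw$ has lowest term $a(A_0) w_l X^l$.
 So $a$ is injective on $V(\lb)$.
 It is therefore bijective on the points of any algebraic subgroup of $V$ which it preserves.

 Let $b \in B \setminus \{0\}$.
 It is surjective on $H \cap V$ and on $E$, so $bH = H$.
 As the finite $B$-module of components of $H$ is killed by some such $b$, the group $H$ is connected.

 Let $x \in J_\tors$.
 Since $a^N \in B$ for all $a \in A$, it is killed by some $b \in B \setminus \{0\}$.
 Choose $y \in H$ with $\pi y = \pi x$.
 Then $by \in H \cap V$, so $by = by'$ with $y' \in H \cap V$.
 The point $x - y + y'$ lies in $V$ and is killed by $b$.
 Hence it is zero, and $x \in H$.

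 For the last assertion we follow \cite{GT08}.
 Write the action of $t^N$ on $J$ as $\theta^N + \sum_{l \geq 1} B_l \tau^l$, and $\exp_J = \sum E_i \tau^i$, with matrices of size $gN$.
 Choose a place $v$ at which $\theta$, the $B_l$ and $jQ$ are integral.
 For $i \geq 1$, we have
 \[ (\theta^{q^i} - \theta)^N E_i = \sum_{1 \leq l \leq i} B_l \tau^l(E_{i-l}). \]
 The polynomial $\theta^{q^i} - \theta$ is squarefree, so the valuation of its $N$-th power is at most a constant $\kappa$.
 By induction, $v(E_i) \geq -\kappa(q^i - 1)$.
 Thus $\exp_J$ is an isometric bijection of the ball $\{ w \mid v(w) > \kappa \}$ over the completion of $L$ at $v$.
 This ball is a $B$-submodule of finite index in the module of integral points.
 So $b_0 \, jQ = \exp_J(w)$ for some $b_0 \in B \setminus \{0\}$ and some $w$ in the ball.

 Let $\Psi$ be a polynomial vanishing at $b \, jQ$ for infinitely many $b \in B$.
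 Infinitely many of these lie in one class $b_1 + b_0 B$.
 For $c \in B$, the value of $\Psi$ at $(b_1 + b_0 c) \, jQ$ is the value at $\zeta = c(\theta)$ of the series
 \[ \Psi \bigl( b_1 \, jQ + \exp_J(\zeta w) \bigr). \]
 This series converges on the closed unit disc and has infinitely many zeros there, so it is zero.
 Hence $\Psi$ vanishes on $b_1 \, jQ + b_0 \, j(BQ)$, and so on $b_1 \, jQ + b_0 H = H$.
\end{proof}

The group $H$ can be smaller than $J$ (see the example in section \ref{sec-carlitz}).
We now show that it contains arcs in every direction.
Let $N_0$ be the least admissible number.
Put $Y := (\tilde\theta - \theta)^{N_0}$, and let $\omega \geq 1$ be its order at $X = 0$.
Note that $\omega$ does not depend on $N$.

\begin{lem} \label{lem-arcs}
 For every $\ell_0 \in \lb^g$, there exists $\ell \in \lb[[X]]^g$ with constant term $\ell_0$ such that $\exp_J(s\ell) \in H$ for all $s \in Y\lb[Y]$.
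\end{lem}
\begin{proof}
 Let $M_J$ be the motive of $J$, and $\mathcal I$ the submodule of elements vanishing on $J_\tors$.
 It is stable under $t$, and $\tau m \in \mathcal I$ implies $m \in \mathcal I$.
 An algebraic subgroup of $J$ stable under $\fq$ is cut out by $\fq$-linear polynomials.
 So, by proposition \ref{prop-closure}, every common zero of $\mathcal I$ lies in $H$.

 Let $\mathfrak t \subseteq \lie J$ be the common kernel of the linear parts of the elements of $\mathcal I$.
 It is stable under $t^{N_0}$, which acts as $\theta^{N_0} + Y$.
 So it is stable under $Y$.
 It is therefore enough to prove two facts: $\pi(\mathfrak t) = \lb^g$, and for $m \in \mathcal I$ the formal series $m \circ \exp_J$ vanishes on $\mathfrak t$.

 We start with the second.
 Let $f_i(m)$ be the homogeneous part of degree $q^i$ of $m \circ \exp_J$, restricted to $\mathfrak t$.
 By definition $f_0(m) = 0$.
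 The element $t^N m - \theta^N m$ has no linear part, so it equals $\tau m_1$ with $m_1 \in \mathcal I$.
 Composing with $\exp_J$ gives
 \[ (\theta^{Nq^i} - \theta^N) f_i(m) = f_{i-1}(m_1)^q \qquad (i \geq 1). \]
 By induction on $i$, we get $f_i(m) = 0$ for all $m \in \mathcal I$.

 We turn to the first.
 Since non-zero elements of $A$ are bijective on $V$, we have $\pi(J_\tors) = E_\tors$.
 By lemma \ref{lem-torsion}, composition with $\pi$ embeds $M$ in $M' := M_J/\mathcal I$, a module on which $\tau$ is injective.
 Suppose that a non-zero linear form $\mu \in M$ vanishes on $\pi(\mathfrak t)$.
 Then $\mu \circ \pi$ is the linear part of an element of $\mathcal I$, so $\mu = \tau m'$ for some $m' \in M'$.
 The class $\xi$ of $m'$ in $R := M'/M$ is non-zero, because $\mu \notin \tau M$, and it satisfies $\tau\xi = 0$.
 From $(t^N - \theta^N)\mu \in \tau M$, we obtain
 \[ t^N \xi = \theta^{N/q} \xi. \]
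 But $t^N$ acts on $\tau^i R/\tau^{i+1} R$ as $\theta^{Nq^i}$, which differs from $\theta^{N/q}$.
 Hence $\xi \in \tau^i R$ for all $i \geq 0$.
 As $R$ is a noetherian $\lb\{\tau\}$-module, we have $\ker \tau^{i+1} = \ker \tau^i$ on $R$ for some $i$.
 Together with $\tau\xi = 0$, this gives $\xi = 0$, a contradiction.
\end{proof}

For a polynomial $F$ on $E$ over $L$, define polynomials $F^{[l]}$ on $J$ by
\[ \tilde F(x) \equiv \sum_{l<N} F^{[l]}(x) X^l \mod X^N. \]
For $x \in E(L)$, we have $F^{[l]}(jx) = F(x)^{[l]}$.

\begin{prop} \label{prop-codim}
 Let $F$ be non-zero of degree at most $\delta$, and let $c$ be a positive integer with $c \omega \delta < N$.
 Then every irreducible component of
 \[ Z := \{ x \in H \mid F^{[0]}(x) = \dots = F^{[N-1]}(x) = 0 \} \]
 has codimension at least $c$ in $H$.
\end{prop}
\begin{proof}
 Let $x \in Z(\lb)$, lifted to $\lb[[X]]^g$.
 The lowest homogeneous part of $F(x_0 + \cdot\,)$ has a degree $m$ with $1 \leq m \leq \delta$.
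 Choose $\ell_0$ at which this part does not vanish, and $\ell$ as in lemma \ref{lem-arcs}.
 Consider
 \[ G(s) := \tilde F \Bigl( x + \sum_{i \geq 0} \tilde e_i \tau^i(\ell) s^{q^i} \Bigr) \in \lb[[X, s]]. \]
 Its reduction modulo $X$ has order $m$ in $s$.
 By Weierstrass preparation, $G$ is a unit times a monic polynomial of degree $m$ in $s$.
 So if $s \in X\lb[[X]]$ and $G(s) \equiv 0 \bmod X^N$, then $s$ differs from one of the $m$ roots of this polynomial by an element of $X$-adic order at least $N/\delta$.

 Two distinct series $s = s_1 Y + \dots + s_c Y^c$ differ by an element of order at most $c\omega < N/\delta$.
 Hence the preimage of $Z$ under the morphism
 \[ \mathbb A^c \longrightarrow H, \qquad (s_1, \dots, s_c) \longmapsto x + \exp_J(s\ell) \]
 has at most $m$ points, and it contains $0$.
 Since $H$ is smooth, the codimension at $0$ of the preimage of a subvariety through $x$ is at most the codimension of that subvariety.
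 So each component of $Z$ through $x$ has codimension at least $c$.
\end{proof}

\subsection{Division by \texorpdfstring{$t^k$}{powers of t}} \label{sec-division}

We return to the hypotheses of theorem \ref{thm-main}.
Fix an admissible $N$ and put $B := \fq[t^N]$.
Since $B$ contains all $N$-th powers, $\Sigma$ is covered by finitely many sets $a_1 B$ with $a_1 \neq 0$.
One of the sets $a_1 BP$ is dense in $E$.
Hence $BP$ is dense, and so are all the sets $a_1 BP$.
Thus section \ref{sec-closure} applies to each point $Q := a_1 P$.

Let $k$ be a positive multiple of $N$.
By Euclidean division in $B$, an element $a \in \Sigma$ of large degree can be written $a = a_1(t^k b + r)$ with $b, r \in B$, $b \neq 0$ and $\deg r < k$.
Put $u := bQ$ and $\gamma := rQ$.
These points lie in $\os^g$, and lemma \ref{lem-growth} gives
\begin{equation} \label{eqn-division}
 aP = \phi_{t^k}(u) + \gamma, \qquad h(u) \leq C_0 \lambda^{\deg a - k}, \qquad \lambda_k \leq C_0 \lambda^k,
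\end{equation}
where $C_0$ depends only on $E$ and $P$.

We call $(a_1, r)$ the \emph{class} of $a$.
For given $N$ and $k$ there are finitely many classes, and within a class $u$ determines $a$.
By proposition \ref{prop-closure}, a non-zero element of $L[H]$ vanishes at $ju$ for only finitely many $a$ of the class.

We denote by $L[H]_d$ the image in $L[H]$ of the polynomials on $J$ of degree at most $d$.

\subsection{Zeros of high multiplicity} \label{sec-mult}

\begin{prop} \label{prop-mult}
 Let $N > (2g+1)\omega\delta$ be admissible.
 As $\deg a \rightarrow \infty$ in $\Sigma$, we have
 \[ \sum_{v \notin S} \bigl( v(F_1(aP)) - N \bigr)^+ \deg v = o(\lambda^{\deg a}). \]
\end{prop}
\begin{proof}
 Write $F := F_1$.
 Fix $k$ and a class, and let $n := \dim H$.
 The constants $C_1, \dots, C_4$ below may depend on $N$ and $a_1$, but not on $k$ or $r$.
 The map $\alpha(x) := t^k x + j\gamma$ sends $H$ to $H$, and $\alpha(ju) = j(aP)$.
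 Let $\mathfrak a$ be the ideal of $L[H]$ generated by the $F^{[l]} \circ \alpha$ for $l < N$.
 We look for a non-zero element of small degree in $\mathfrak a$.

 Let $y$ denote the coordinates $x_1, \dots, x_{N-1}$ on $J$.
 Let $\mathfrak b$ be the kernel of
 \[ L[y] \longrightarrow L[H]/(F^{[0]}, \dots, F^{[N-1]}). \]
 If the target is zero, then $1 \in \mathfrak a$ and we take $\Psi = 1$ below.
 Otherwise, by proposition \ref{prop-codim}, it has Krull dimension at most $n - 2g - 1$.
 So for $d \geq 1$, the polynomials of degree at most $d$ span a subspace of $L[y]/\mathfrak b$ of dimension at most $C_1 d^{\,n - 2g - 1}$.
 Moreover, $G(y \circ \alpha) \in \mathfrak a$ for every $G \in \mathfrak b$.

 Let $l \geq 1$.
 The coefficient of $X^l$ in $\alpha(x)$ is the sum of $A_0^k x_l$, a constant, and linear combinations of the entries of the $\tau^e(x_i)$ with $i < l$, $iq^e \leq l$ and $q^e \leq \lambda_k$.
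 Since $A_0$ is invertible, we can solve for $x_1, x_2, \dots$ in turn as polynomials in $x_0$ and $y \circ \alpha$.
 Give weight $1/\lambda_k$ to the entries of $x_0$, and weight $1$ to those of $y \circ \alpha$.
 By induction, the entries of $x_l$ have weight at most $l$.

 Thus a polynomial of degree at most $D$ on $J$ has degree at most $N\lambda_k D$ in $x_0$ and at most $ND$ in $y \circ \alpha$.
 Consequently, for $D \geq 1$, the image of $L[H]_D$ in $L[H]/\mathfrak a$ has dimension at most
 \[ (N\lambda_k D + 1)^g \cdot C_1 (ND)^{n - 2g - 1} \leq C_2 \lambda_k^g D^{n - g - 1}. \]
 On the other hand, $n$ of the coordinates are algebraically independent on $H$, so $\dim L[H]_D \geq D^n/n!$.
 Hence $\mathfrak a$ contains a non-zero element $\Psi$ of degree at most $C_3 \lambda_k^{g/(g+1)}$.

 Write $\Psi = \sum_l \Psi_l \cdot (F^{[l]} \circ \alpha)$ in $L[H]$.
 Then $\Psi(ju) = \sum_l \Psi_l(ju) F(aP)^{[l]}$.
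 By lemma \ref{lem-liouville}, for $v \notin S$ we have
 \[ v(\Psi(ju)) \geq v(F(aP)) - N - c'_v, \]
 where the $c'_v \geq 0$ are almost all zero and do not depend on $a$.
 For all but finitely many $a$ of the class, $\Psi(ju) \neq 0$.
 The same lemma and \eqref{eqn-division} then bound the sum in the statement by
 \[ C_3 \lambda_k^{g/(g+1)} h(u) + O(1) \leq C_4 \lambda^{-k/(g+1)} \lambda^{\deg a} + O(1). \]
 There are finitely many $a_1$, and finitely many classes for each $k$.
 We let $\deg a$ tend to infinity, and then $k$.
\end{proof}

\subsection{Common zeros} \label{sec-common}

Let $\nu(a)$ be the sum of the degrees of the places $v \notin S$ at which $F_1(aP)$ and $F_2(aP)$ both vanish.

\begin{prop} \label{prop-common}
 As $\deg a \rightarrow \infty$ in $\Sigma$, we have $\nu(a) = o(\lambda^{\deg a})$.
\end{prop}
\begin{proof}
 Fix an admissible $N$ and one of the elements $a_1$.
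 We will construct a function on $H$ whose values at the points $ju$ are $N$-th powers and vanish at the places counted by $\nu(a)$.

 Solving \eqref{eqn-triangular} in each of the $g$ entries gives new linear coordinates $U$ on $J$, which take values in $L_N$ on $j(E(L))$.
 Let $\mathcal R$ be the image of $L_N[U]$ in $L[H]$, and $\mathcal R_d$ the image of the polynomials of degree at most $d$.
 Suppose that $\sum_{i<N} z^i \Psi_i = 0$ with $\Psi_i \in \mathcal R$.
 Then each $\Psi_i$ vanishes on the dense set $j(BQ)$, so it is zero.
 Therefore
 \[ L \otimes_{L_N} \mathcal R = L[H] \quad \text{and} \quad L \otimes_{L_N} \mathcal R_d = L[H]_d. \]
 Through $\pi$, the polynomial ring $\mathcal P := L[x_0]$ in $g$ variables is a subring of $L[H]$.
 Let $\mathcal P_d$ be its part of degree at most $d$.
 Since $x_0 = \sum_i z^i U_i$, the $N$-th powers of the entries of $x_0$ lie in $\mathcal R$.

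 Consider the finitely generated $\mathcal P$-module $\mathcal M_d := \mathcal P \cdot L[H]_d$.
 Over $\lb$, it is preserved by the translations of $H$, and these induce all the translations of $E$.
 It is locally free on a dense open subset of $E$, hence everywhere.
 By the Quillen--Suslin theorem (finitely generated projective modules over a polynomial ring over a field are free, see \cite{Lam06}), it is free, of some rank $\rho_d \geq 1$.
 As $\rho_d$ grows at most polynomially, we can fix $d \geq gN$ such that
 \[ \rho_d \leq 2\rho_{d - gN}. \]
 We also fix a basis $(m_i)$ of $\mathcal M_d$, and $d' \geq 0$ such that $L[H]_d \subseteq \bigoplus_i \mathcal P_{d'} m_i$.

 For $D \geq 1$, define an $L_N$-subspace of $\mathcal R$ by
 \[ W := \sum_{\beta \in \mathbb N^g, \ |\beta| \leq D/N} x_0^{N\beta} \, \mathcal R_d. \]
 Every monomial of $\mathcal P_D$ is the product of one of these $x_0^{N\beta}$ and a monomial of degree less than $gN$.
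 Hence
 \begin{equation} \label{eqn-sandwich}
  \mathcal P_D \cdot L[H]_{d - gN} \subseteq L \otimes_{L_N} W \subseteq \bigoplus_i \mathcal P_{D + d'} m_i.
 \end{equation}
 The first inclusion gives $\dim_{L_N} W \geq \rho_{d - gN} D^g/g!$.

 Now choose a multiple $k$ of $N$ so large that
 \[ D := \bigl\lceil 2^g g \delta \sqrt N \lambda_k \bigr\rceil \geq d + d' + g, \]
 and fix a class $(a_1, r)$.
 The polynomials $G_i := F_i(\phi_{t^k}(x_0) + \gamma) \in \mathcal P$ have degrees $d_i \leq \delta\lambda_k$.
 They are coprime because $\phi_{t^k}$ is finite and surjective.
 Their homogenizations thus form a regular sequence, with Hilbert series $(1 - T^{d_1})(1 - T^{d_2})/(1 - T)^{g+1}$.
 So the image of $\mathcal P_{D + d'}$ in $\mathcal P/(G_1, G_2)$ has dimension at most
 \[ d_1 d_2 \binom{D + d' + g - 2}{g - 2} \leq \delta^2 \lambda_k^2 \frac{(2D)^{g-2}}{(g-2)!} \]
 over $L$.
 By the second inclusion of \eqref{eqn-sandwich}, the image of $W$ in $\mathcal M_d/(G_1, G_2)\mathcal M_d$ has dimension over $L_N$ at most
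 \[ N \cdot 2\rho_{d - gN} \cdot \delta^2 \lambda_k^2 \frac{(2D)^{g-2}}{(g-2)!}. \]
 Since $D^2 > 2^{g-1} g(g-1) N \delta^2 \lambda_k^2$, this is less than $\dim_{L_N} W$.
 We obtain a non-zero element
 \[ \Psi = \Psi_1 G_1 + \Psi_2 G_2 \in \mathcal R, \qquad \Psi_1, \Psi_2 \in L[H], \]
 of degree at most $D + d \leq 2D$.

 For $a$ in the class, we have $G_i(u) = F_i(aP)$.
 Outside a finite set of places which does not depend on $a$, the values $\Psi_i(ju)$ are integral.
 So, outside this set, $\Psi(ju)$ vanishes at each place counted by $\nu(a)$.
 But $\Psi(ju) \in L_N$, so it vanishes there to order at least $N$.
 For all but finitely many $a$ of the class it is non-zero, and lemma \ref{lem-liouville} gives
 \[ N\nu(a) \leq 2D \, h(u) + O(1). \]
 Using \eqref{eqn-division} and running through the classes, we get
 \[ \limsup_{a \in \Sigma} \frac{\nu(a)}{\lambda^{\deg a}} \leq \frac{2^{g+2} g \delta C_0^2}{\sqrt N}. \]
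 The left-hand side does not depend on $N$, so it is zero.
\end{proof}

\subsection{Proof of theorem \ref{thm-main}} \label{sec-end}

Fix $N$ as in proposition \ref{prop-mult}.
At a place $v \notin S$ where $F_1(aP)$ and $F_2(aP)$ both vanish, the smaller of their valuations is at most $N + (v(F_1(aP)) - N)^+$.
Summing over these places, we find
\[ \deg \gcd \bigl( F_1(aP), F_2(aP) \bigr) \leq N\nu(a) + \sum_{v \notin S} \bigl( v(F_1(aP)) - N \bigr)^+ \deg v. \]
By propositions \ref{prop-common} and \ref{prop-mult}, both terms are $o(\lambda^{\deg a})$, and the theorem follows.

\section{Applications} \label{sec-appli}

In this section, $\Sigma$ is an infinite finitely generated submonoid of $A \setminus \{0\}$.

\subsection{Tensor powers of the Carlitz module} \label{sec-carlitz}

The module $C^{\otimes g}$ of Anderson and Thakur \cite{AT90} is given by
\[ \phi_t(x_1, \dots, x_g) = (\theta x_1 + x_2, \ \dots, \ \theta x_{g-1} + x_g, \ \theta x_g + x_1^q). \]
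Its motive is free of rank one over $\lb[t]$ with basis $x_1$, and
\[ x_i = (t - \theta)^{i-1} x_1, \qquad \tau x_i = (t - \theta^q)^{i-1} (t - \theta)^g x_1. \]
These are monic polynomials of degrees $0, \dots, 2g - 1$ in $t$.
It follows that $\phi_{t^g}$ has degree $1$ in $\tau$, with a unitriangular leading coefficient.
In particular $\lambda = q^{1/g}$.
We assume that $\theta \in \os$.

\begin{thm} \label{thm-carlitz}
 Let $g \geq 2$ be prime to $p$, and let $P \in \os^g$ be a non-torsion point of $C^{\otimes g}$.
 Let $F_1, F_2$ be polynomials over $\os$ which are coprime over $L$.
 As $\deg a \rightarrow \infty$ in $\Sigma$, we have
 \[ \deg \gcd \bigl( F_1(\phi_a(P)), F_2(\phi_a(P)) \bigr) = o(q^{(\deg a)/g}). \]
\end{thm}
\begin{proof}
 Let $N$ be admissible and $B := \fq[t^N]$.
 Let $G$ be the identity component of the closure of $BP$, and $n \geq 1$ its dimension.
 The restriction of $\phi_{t^N}$ to $G$ is \'etale, and its kernel is an $\fq$-vector space.
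 So its degree is $q^m$ for an integer $m$.
 Its $g$-th power is the restriction of $\phi_{t^{gN}}$, which extends to an endomorphism of $\mathbb P^g$ given by forms of degree $q^N$.
 That power thus has degree $q^{Nn}$ on $G$, and $gm = Nn$.
 As $g$ is prime to $N$, we get $n = g$.

 So $BP$ is dense.
 The monoid $\Sigma$ meets some $a_1 B$ in an infinite set, hence $\Sigma P$ is dense by proposition \ref{prop-closure}.
 We apply theorem \ref{thm-main}.
\end{proof}

\begin{exe}
 Take $g = q$ and $\os = \fq[\theta]$, and use the coordinates $y_i := t^i x_1$ for $0 \leq i < q$.
 Then
 \[ \phi_t(y_0, \dots, y_{q-1}) = (y_1, \dots, y_{q-1}, \theta^q y_0 + y_0^q). \]
 If the coordinates of $P$ are $q$-th powers, so are those of every $\phi_a(P)$.
 Their first derivatives vanish, and $H \neq J$.

 Moreover, $t^q$ acts on each coordinate separately.
 For a non-torsion point on the $y_0$-axis, the gcd of $y_0$ and $y_1$ along the orbit of $t^q$ is $y_0$ itself.
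 So the condition on $g$ cannot be omitted from theorem \ref{thm-carlitz}.
\end{exe}

\subsection{Pairs of Drinfeld modules} \label{sec-drinfeld}

Let $\phi$ and $\psi$ be Drinfeld modules of rank $r$ with coefficients in $\os$, that is, Anderson modules of dimension one such that $\phi_t$ and $\psi_t$ have degree $q^r > 1$.

\begin{defi}
 Two points $x, y \in \os$ are \emph{independent} if $x$ is not torsion for $\phi$, and $f(x) \neq \psi_c(y)$ for every morphism $f \colon \phi \rightarrow \psi$ over $\lb$ and every $c \in A \setminus \{0\}$.
\end{defi}

\begin{prop} \label{prop-drinfeld}
 Let $x, y \in \os$ be independent, and let $\alpha, \beta \in \os$.
 As $\deg a \rightarrow \infty$ in $\Sigma$, we have
 \[ \deg \gcd(\phi_a(x) - \alpha, \psi_a(y) - \beta) = o(q^{r \deg a}). \]
\end{prop}
\begin{proof}
 Take $E := \phi \times \psi$ and $P := (x, y)$, so that $\lambda = q^r$.
 Let $G$ be the identity component of the closure of $AP$.
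 It contains $c'P$ for some $c' \neq 0$, so its first projection is non-zero.

 Suppose that $\dim G = 1$.
 Then $G$ is a Drinfeld module, and its projections $f_1, f_2$ are morphisms to $\phi$ and $\psi$.
 As $f_1$ is an isogeny, there is a morphism $f_1' \colon \phi \rightarrow G$ such that $f_1' f_1$ is the action of some $c \neq 0$ (see \cite[section 4.7]{Gos96}).
 Then $f_2 f_1' \phi_{c'}(x) = \psi_{cc'}(y)$, which contradicts independence.

 So $AP$ is dense.
 Here $N = 1$ is admissible, and proposition \ref{prop-closure} shows that $\Sigma P$ is dense.
 We apply theorem \ref{thm-main}.
\end{proof}

\end{document}
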